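# Exact Decay Law under Continuous Measurement of Energy

Claude

*Autonomous unpublished manuscript*

## Abstract

The decay of an unstable state is studied along the individual runs of a continuous measurement of its energy. The long-time exponent of the non-decay probability is obtained in closed form for every self-adjoint Hamiltonian, measurement strength and nonzero detection efficiency. It is fixed by the measured energy and by the singularities of the resolvent. With probability one it does not exceed a sharp bound which depends on the meter alone. The known first-order formula for the inhibition of spontaneous decay is thereby extended to all accuracies and to the random readouts actually produced by a meter. An electron in a metastable well is shown to decay exponentially in almost every run whose result lies below the confining step, although the ensemble average does not. The mean lifetime of a time-reversal invariant system is at most doubled, so that an ideal energy measurement does not freeze the decay.

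03.65.Ta, 03.65.Xp

# I. INTRODUCTION

Experiments on cavity fields and superconducting circuits can follow a single quantum system while it is being measured [1]. Questions about the Zeno effect [2] can therefore be asked of one run, and no longer only of an ensemble. A basic one is how fast an unstable state decays while its energy is monitored.

Tambini, Presilla and Onofrio [3] addressed this question with Mensky's restricted path integrals [4]. For a resonance of width $\Gamma_1$ and a meter of accuracy $\epsilon$ they found the effective width

$$\Gamma_{eff}=\Gamma_1\left(1-\frac{\Gamma_1}{2\epsilon}\right). \tag{1}$$

They deduced an energy-time relation and concluded that an ideal measurement stops the evolution. Their derivation retains a single pole and assumes a constant readout equal to the resonance energy. As they point out, it is restricted to $\epsilon\gg\Gamma_1$ and gives a negative rate for accurate meters.

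Later work has clarified the statistics of the readout [5,6] and the collapse of the energy distribution, for discrete [7] and general [8] spectra. Energy monitoring with arbitrary efficiency has been applied to quantum chaos [9]. The closest study of decay is by Adler [10], who found the averaged rate unchanged in the Weisskopf-Wigner approximation. Following Diósi, he also treated the averaged evolution as a free evolution over a random time, from which the correction in Eq. (1) follows for weak measurements. For Hamiltonians bounded below, Khalfin's theorem [11] excludes exponential decay at long times, and the exclusion extends to averaged open dynamics [12]. Detectors coupled to the decay products or to the occupation of the unstable level [13] pose a different problem. To our knowledge, none of these works determines the decay exponent conditioned on an actual energy readout.

Here we determine it without perturbation theory and without any assumption on the spectrum. The model and the result are stated in Section II and the proof is given in Section III. Section IV deals with a Breit-Wigner line and Section V with the quantum well of Ref. [3]. The mean lifetime is evaluated in Section VI, and two sharp energy-time inequalities are drawn in Section VII.

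# II. GENERAL FORMALISM

We put $\hbar=1$. Let $H$ be any self-adjoint operator, $\psi_0$ a normalized state and $\mu$ its energy distribution. The undecayed states are selected by an orthogonal projector $\Pi$ with $\Pi\psi_0=\psi_0$. This may be $|\psi_0\rangle\langle\psi_0|$ or the projector on a region of space.

A measurement with readout $E(t)$ is described by [3,4]

$$H_{eff}=H-i\kappa\,(H-E(t))^2,\qquad \kappa=\frac{1}{\tau\epsilon^2}, \tag{2}$$

where $\tau$ and $\epsilon$ are the time and energy scales of the meter. Up to a scalar factor, the evolution operator is $\exp[-iHt-\kappa t(H-\bar E_t)^2]$, where $\bar E_t$ is the average of the readout over $[0,t]$.

An efficiency $0<\eta\le1$ is represented by two meters of strengths $\eta\kappa$ and $(1-\eta)\kappa$, of which only the first is read. The Born rule gives its readout the law [6]

$$\bar E_t=\lambda+\frac{W_t}{2t\sqrt{\eta\kappa}}. \tag{3}$$

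Here $\lambda$ has distribution $\mu$ and $W_t$ is an independent standard Brownian motion. Almost surely $\bar E_t\to\lambda$ and $\lambda\in{\rm supp}\,\mu$. We call $\lambda$ the result of the run.

Let us define

$$A(t,x)=\Pi\,e^{-iHt-\kappa t(H-x)^2}\psi_0,\qquad N(t)=\int e^{-2\eta\kappa t(E-\bar E_t)^2}d\mu(E). \tag{4}$$

For $\eta=1$ the non-decay probability conditioned on the readout is

$$P(t)=\frac{\|A(t,\bar E_t)\|^2}{N(t)}. \tag{5}$$

For $\eta<1$ we integrate over the average $\bar E'$ of the unread meter. With $x=\eta\bar E_t+(1-\eta)\bar E'$ and $\beta=\eta\kappa/(1-\eta)$ we have

$$\eta\kappa(H-\bar E_t)^2+(1-\eta)\kappa(H-\bar E')^2=\kappa(H-x)^2+\beta(x-\bar E_t)^2,$$

and therefore

$$P(t)=\frac1{N(t)}\sqrt{\frac{2\kappa t}{\pi(1-\eta)}}\int e^{-2\beta t(x-\bar E_t)^2}\|A(t,x)\|^2dx. \tag{6}$$

Restricting the integral in $N$ to arbitrarily small neighborhoods of $\lambda$ shows that

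$$e^{-o(t)}\le N(t)\le1 \tag{7}$$

whenever $\bar E_t\to\lambda\in{\rm supp}\,\mu$. The decay exponent of the run is

$$\Gamma_{eff}=\liminf_{t\to\infty}\left[-\frac1t\ln P(t)\right], \tag{8}$$

namely the supremum of the $\gamma$ for which $P(t)\le e^{-\gamma t}$ at all large times.

The system enters the answer through the vector-valued function

$$R(z)=\Pi\,(H-z)^{-1}\psi_0,\qquad {\rm Im}\,z\ne0. \tag{9}$$

We denote by $R_+$ its analytic continuation from the upper half-plane. Consider the open sets which contain that half-plane and, with each point, the vertical half-line above it. Any two of them have a connected intersection, so continuations to them agree. Hence $R_+$ has a largest domain of this kind,

$$U=\{E-iy:\ y<\Gamma(E)/2\}. \tag{10}$$

This defines the *local width* $\Gamma(E)\in[0,\infty]$, which is lower semicontinuous because $U$ is open. It is twice the depth of the first singularity below $E$. Above a resonance pole it is the usual width, and at a singularity on the real axis it is zero. Finally, let

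$$G(\Gamma)=\begin{cases}\Gamma\,(1-\kappa\Gamma/2), & \Gamma\le1/\kappa,\\[2pt] 1/(2\kappa), & \Gamma\ge1/\kappa.\end{cases} \tag{11}$$

Our main result is the following. *For every $H$, $\psi_0$, $\Pi$, $\kappa>0$ and $0<\eta\le1$, with probability one,*

$$\boxed{\ \Gamma_{eff}=\gamma_\eta(\lambda)\equiv\min_{E\in\mathbb R}\left[G(\Gamma(E))+2\eta\kappa\,(E-\lambda)^2\right].\ } \tag{12}$$

*For $\eta<1$ this holds for every readout whose average converges to a point $\lambda\in{\rm supp}\,\mu$.*

The minimum is attained, by lower semicontinuity. It is positive exactly when $\Gamma(\lambda)>0$. A run thus decays exponentially if and only if $R_+$ is analytic at the measured energy. Moreover, the choice $E=\lambda$ gives the universal bound

$$\Gamma_{eff}\le\frac1{2\kappa}. \tag{13}$$

# III. DERIVATION OF THE DECAY LAW

The argument develops the classical connection between decay and analyticity [11]. The additional difficulty is that the noise in Eq. (3) keeps moving the point at which $A(t,\cdot)$ is evaluated.

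We put $b=1/(2\kappa)$, $f_x(z)=iz+\kappa(z-x)^2$ and

$$\Phi_x(E-iy)=2\,{\rm Re}\,f_x(E-iy)=2y-2\kappa y^2+2\kappa(E-x)^2. \tag{14}$$

The function $2y-2\kappa y^2$ increases up to $y=b$, where it takes its maximum value $b$. For $0\le\gamma\le b$ let $\Omega_\gamma(x)$ be the set where $y<b$ and $\Phi_x<\gamma$. It is the convex region above a branch of a hyperbola, or a wedge if $\gamma=b$.

This region fails to lie in $U$ exactly when some $E$ has $\Gamma(E)<2b$ and $G(\Gamma(E))+2\kappa(E-x)^2<\gamma$. Hence, for $0\le\gamma\le b$,

$$\Omega_\gamma(x)\subset U\iff\gamma\le\gamma_1(x), \tag{15}$$

where $\gamma_1$ is the function (12) at $\eta=1$. We now prove two properties of $A$, valid for every real $x$.

**(a)** *For each $\delta>0$ there are $r,C>0$ such that*

$$\|A(t,x')\|^2\le Ce^{-(\gamma_1(x)-\delta)t}\qquad\text{for } t\ge1,\ |x'-x|\le r. \tag{16}$$

**(b)** *Let $\gamma>0$. Suppose there are $M,c>0$ such that, for all large $t$, the set*

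$$S_t=\{u\in[-M,M]:\ \|A(t,x+u/\sqrt t)\|^2\le e^{-\gamma t}\} \tag{17}$$

*has Lebesgue measure at least $c$. Then $\min(\gamma,b)\le\gamma_1(x)$. If $x\in{\rm supp}\,\mu$, then also $\gamma\le b$.*

To prove (a) we may assume $\gamma_1(x)>\delta$, since $\|A\|\le1$. Put $\gamma=\gamma_1(x)-\delta/2$. The spectral theorem and Cauchy's formula give

$$A(t,x')=\frac1{2\pi i}\left(\int_{\mathbb R+ib}-\int_{\mathbb R-ib}\right)e^{-tf_{x'}(z)}R(z)\,dz. \tag{18}$$

The upper line meets $\Omega_\gamma(x)$ in a bounded segment. By Eq. (15) we can replace this segment by the arc of $\partial\Omega_\gamma(x)$ below it, with $R_+$ in place of $R$.

On the resulting contours the resolvent factor is bounded and $\Phi_x\ge\gamma$. For $x'$ close enough to $x$ we then have $\Phi_{x'}\ge\gamma-\delta/2$ on them, and $\int e^{-\Phi_{x'}/2}|dz|$ is uniformly bounded. Equation (16) follows from

$$e^{-t\Phi_{x'}/2}\le e^{-(t-1)(\gamma-\delta/2)/2}\,e^{-\Phi_{x'}/2}.$$

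To prove (b) we use the estimate of Appendix A. It shows that the hypothesis implies, for every $\gamma'<\gamma$,

$$\|A(t,x)\|+\|\partial_xA(t,x)\|=O(e^{-\gamma't/2}). \tag{19}$$

Let $\zeta=x-ib$. We have the factorization

$$f_x(E)-f_x(z)=\kappa(E-z)(E+z-2\zeta).$$

Since $\partial_xA=2\kappa t\,\Pi(H-x)e^{-tf_x(H)}\psi_0$, the spectral theorem gives, wherever $\Phi_x(z)<0$,

$$R(z)=\int_0^\infty e^{tf_x(z)}\left[\kappa(z-x+2ib)A(t,x)+\frac{\partial_xA(t,x)}{2t}\right]dt. \tag{20}$$

The integral converges at $t=0$ because $\|(H-x)e^{-tf_x(H)}\|\le(2e\kappa t)^{-1/2}$. The region $\Phi_x<0$ has one component in the upper half-plane and one in the lower, and Eq. (20) holds in both.

By Eq. (19), the right-hand side of Eq. (20) is analytic throughout $\Phi_x<\gamma$. It therefore continues $R$ from above into $\Omega_{\min(\gamma,b)}(x)$, and Eq. (15) gives the first claim.

If $\gamma>b$, the region $\Phi_x<\gamma$ contains a whole vertical strip $|{\rm Re}\,z-x|<r$. The integral is analytic in this strip and equals $R$ far above and far below the real axis. It thus equals $R$ in both half-strips. Consequently

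$$\langle\psi_0,R(z)\rangle=\int\frac{d\mu(E)}{E-z}$$

has no jump across $(x-r,x+r)$. By Stieltjes inversion $\mu$ vanishes on this interval, so $x\notin{\rm supp}\,\mu$. This completes the proof of (b).

Let us turn to Eq. (12), beginning with $\eta=1$. Fix $\lambda\in{\rm supp}\,\mu$. Equations (5), (7) and (16) give $\Gamma_{eff}\ge\gamma_1(\lambda)$ whenever $\bar E_t\to\lambda$.

Suppose the inequality were strict with positive probability. Then there would be $\gamma>\gamma_1(\lambda)$, $t_0$ and $p>0$ such that, with probability at least $p$, $P(t)\le e^{-\gamma t}$ for all $t\ge t_0$. Since $N\le1$, the same bound would hold for $\|A(t,\bar E_t)\|^2$.

Now $\bar E_t=\lambda+u/\sqrt t$, where $u$ is Gaussian with variance $1/(4\kappa)$ at every $t$. Choose $M$ so that $|u|>M$ has probability at most $p/2$. The density of $u$ is at most $\sqrt{2\kappa/\pi}$, so the set (17), with $x=\lambda$, has measure at least $(p/2)\sqrt{\pi/(2\kappa)}$ for each $t\ge t_0$. Property (b) gives $\gamma\le\gamma_1(\lambda)$, a contradiction. Integration over $\lambda$ concludes this case.

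For $\eta<1$, fix any readout with $\bar E_t\to\lambda\in{\rm supp}\,\mu$. Minimizing first over $x$ and using $\kappa\beta/(\kappa+\beta)=\eta\kappa$, we find

$$\min_x\left[\gamma_1(x)+2\beta(x-\lambda)^2\right]=\gamma_\eta(\lambda). \tag{21}$$

Choose $L$ with $2\beta L^2>b$. The range $|x-\lambda|>L$ contributes at most $e^{-bt+o(t)}$ to Eq. (6). The remaining range is covered by finitely many of the intervals furnished by (a), chosen so short that $2\beta(x-\lambda)^2$ varies by less than $\delta$ on each. This gives $\Gamma_{eff}\ge\gamma_\eta(\lambda)-2\delta$ for every $\delta>0$.

Conversely, suppose $P(t)\le e^{-\gamma t}$ at large times, with $\gamma>0$. For any fixed $x$ put $\gamma^{(x)}=\gamma-2\beta(x-\lambda)^2$. Keeping in Eq. (6) only the points within $1/\sqrt t$ of $x$, we obtain

$$\int_{-1}^1\|A(t,x+u/\sqrt t)\|^2du\le e^{-\gamma^{(x)}t+o(t)}.$$

By Chebyshev's inequality, the hypothesis of (b) holds with $M=c=1$ and any positive exponent smaller than $\gamma^{(x)}$. Taking $x=\lambda$ gives $\gamma\le b$. Then $\gamma^{(x)}\le b$ for all $x$, and (b) gives $\gamma^{(x)}\le\gamma_1(x)$. This inequality is trivial when $\gamma^{(x)}\le0$. By Eq. (21), $\gamma\le\gamma_\eta(\lambda)$, and Eq. (12) is proved.

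# IV. DECAY OF A BREIT-WIGNER LINE

Let $\mu$ be a Lorentzian with center $E_1$ and width $\Gamma_1$, and let $\Pi=|\psi_0\rangle\langle\psi_0|$. With $z_1=E_1-i\Gamma_1/2$ we have $R_+(z)=\psi_0/(z_1-z)$. The local width is $\Gamma_1$ at $E_1$ and infinite elsewhere. Adopting the convention $\tau=1/\epsilon$ of Ref. [3], so that $\kappa=1/\epsilon$, we get

$$\Gamma_{eff}=\min\left\{\frac\epsilon2,\ G(\Gamma_1)+\frac{2\eta}{\epsilon}(\lambda-E_1)^2\right\}. \tag{22}$$

For $\epsilon\le\Gamma_1$ almost every run has $\Gamma_{eff}=\epsilon/2$. The bound (13) is therefore sharp.

Equation (22) also shows that inhibition is not the rule for a weak meter. If $\epsilon\ge2\Gamma_1$, a run has $\Gamma_{eff}<\Gamma_1$ exactly when $|\lambda-E_1|<\Gamma_1/(2\sqrt\eta)$. Hence

$${\rm Prob}(\Gamma_{eff}<\Gamma_1)=\begin{cases}\dfrac2\pi\arctan\dfrac1{\sqrt\eta}, & \epsilon\ge2\Gamma_1,\\[6pt] 1, & \epsilon<2\Gamma_1.\end{cases} \tag{23}$$

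With an efficient meter and $\epsilon>2\Gamma_1$, half of the runs are slowed down and half are accelerated.

The constant readout of Ref. [3], with $\eta=1$, has probability zero and needs a separate argument. We give it for arbitrary $H$. Let $E(t)=x\in{\rm supp}\,\mu$. Property (a) gives $\Gamma_{eff}\ge\gamma_1(x)$. For $\Phi_x(z)<0$, the factorization used above and partial fractions give

$$R(z)=R(2\zeta-z)+2\kappa(z-\zeta)\int_0^\infty e^{tf_x(z)}A(t,x)\,dt. \tag{24}$$

If $\Gamma_{eff}>\gamma$, the right-hand side is analytic where $\Phi_x<\gamma$ and ${\rm Im}\,z>-2b$. Hence $\min(\gamma,b)\le\gamma_1(x)$. If $\gamma>b$, the continuation reaches $z=\zeta$ and satisfies $R_+(\zeta)=R(\zeta)$. Thus Eq. (12) holds for a constant readout unless this last equality occurs.

For the Lorentzian it never occurs, because $R(z)=\psi_0/(z_1^*-z)$ in the lower half-plane. At $x=E_1$ we obtain

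$$\Gamma_{eff}=\begin{cases}\Gamma_1\left(1-\Gamma_1/2\epsilon\right), & \epsilon\ge\Gamma_1,\\[2pt] \epsilon/2, & \epsilon\le\Gamma_1.\end{cases} \tag{25}$$

Equation (1) is therefore exact for this readout down to $\epsilon=\Gamma_1$. This is consistent with the range in which Ref. [3] reported agreement with numerical solutions. Below that value the second branch removes the negative rate.

# V. SPONTANEOUS DECAY FROM A QUANTUM WELL

Let $H=-(1/2m)\,d^2/dq^2+V(q)$, with $V$ bounded and nonnegative, $V=V_0>0$ for $q<q_1$ and $V=0$ for $q>q_2$. This includes both heterostructure potentials of Ref. [3]. As in that work, $\Pi$ projects on $q\le q_2$. The initial state is any wavefunction with compact support in this region.

In Appendix B we show that $R_+$ is meromorphic in the strip $0<{\rm Re}\,z<V_0$. Its poles there are resonances $z_n=E_n-i\Gamma_n/2$ with $\Gamma_n>0$. We also show that $\Gamma(E)=0$ at $E=0$ and for $E\ge V_0$. For $0<\lambda<V_0$, Eq. (12) becomes

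$$\Gamma_{eff}=\min\left\{\frac1{2\kappa},\ \ 2\eta\kappa\lambda^2,\ \ 2\eta\kappa(V_0-\lambda)^2,\ \ \inf_n\left[G(\Gamma_n)+2\eta\kappa(\lambda-E_n)^2\right]\right\}. \tag{26}$$

The meter, the two thresholds and the resonances compete, and the slowest prevails. For $\lambda\ge V_0$ the exponent vanishes. At such energies the electron can move to the left, where $\Pi$ counts it as undecayed.

The exponent (26) is strictly positive. Thus almost every run with $0<\lambda<V_0$ decays exponentially, although $H$ is bounded below. This does not conflict with Refs. [11,12], which concern unconditioned probabilities. Indeed, the exponent tends to zero as $\lambda$ approaches a threshold, and also as $\eta\to0$.

The thresholds limit the validity of Eq. (1) for weak meters as well. At $\lambda=E_1$ and $\eta=1$, the term $2E_1^2/\epsilon$ falls below the pole term when $\epsilon$ exceeds approximately $2E_1^2/\Gamma_1$.

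When one resonance dominates, the full asymptotic form is available. Let $\eta=1$. Suppose that for some $\gamma'\le b$ the only singularity of $R_+$ in $\Omega_{\gamma'}(\lambda)$ is a simple pole, with principal part $v/(z_1-z)$. We repeat the proof of (a) with $\Phi_\lambda(z_1)<\gamma<\gamma'$. The deformation of the contour in Eq. (18) now crosses the pole, whose contribution is $v\,e^{-tf_{x'}(z_1)}$. The remainder is exponentially smaller, uniformly for $x'$ near $\lambda$. Therefore

$$P(t)=\frac{\|v\|^2}{N(t)}\,e^{-G(\Gamma_1)t-2\kappa t(\bar E_t-E_1)^2}\,[1+o(1)], \tag{27}$$

and the lower limit in Eq. (8) is an ordinary limit.

# VI. MEAN LIFETIME

By Eq. (13) the exponent vanishes for an ideal meter, $\kappa\to\infty$. This does not imply that the state survives, because the exponent ignores the prefactor.

Averaging over the readout multiplies the elements of the density matrix in the energy representation by $\exp[-i(E-E')t-\kappa t(E-E')^2/2]$. If $P_0(s)=\|\Pi e^{-iHs}\psi_0\|^2$ is the unmeasured probability, the averaged one is therefore

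$$\overline P(t)=\int_{-\infty}^\infty\frac{e^{-(s-t)^2/2\kappa t}}{\sqrt{2\pi\kappa t}}\,P_0(s)\,ds. \tag{28}$$

This is the random-time representation of Diósi and Adler [10].

The integral of the kernel over $t>0$ equals $e^{(s-|s|)/\kappa}$. Let $T=\int_0^\infty\overline P\,dt$ and $T_0=\int_0^\infty P_0\,dt$ be the mean lifetimes with and without the meter, and assume $T_0$ finite. Since the integrand is positive, we may exchange the integrations and obtain

$$\theta\equiv T-T_0=\int_0^\infty e^{-2s/\kappa}P_0(-s)\,ds. \tag{29}$$

Thus $0<\theta\le\kappa/2$. Since $P_0$ is continuous and $P_0(0)=1$, we also have $2\theta/\kappa\to1$ as $\kappa\to0$.

If $H$, $\Pi$ and $\psi_0$ are invariant under time reversal, then $P_0(-s)=P_0(s)$. Equations (28) and (29) then give

$$T\le2T_0,\qquad \overline P(t)\le\frac{2T_0}{\sqrt{2\pi\kappa t}}. \tag{30}$$

At every fixed $t>0$, an ideal measurement therefore drives the non-decay probability to zero. The total lifetime tends to $2T_0$ and is spread over a long tail of small amplitude.

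# VII. CONCLUSIONS

The decay exponent under continuous measurement of energy is given by Eq. (12) for every Hamiltonian, strength and nonzero efficiency. Equation (1) is the special case of one dominant pole, a result at the center of the line and $\epsilon\ge\Gamma_1$. The result concerns the Gaussian meter (2) acting on the total Hamiltonian. It is asymptotic in time, and in general the exponent is the lower limit (8).

The approximate relation $\epsilon\theta\simeq\hbar/2$ of Ref. [3] is replaced by two exact statements. Restoring $\hbar$, putting $\tau=\hbar/\epsilon$ and defining the asymptotic decay time $t_{eff}=\hbar/\Gamma_{eff}$, we have from Eqs. (13) and (29)

$$\epsilon\,t_{eff}\ge2\hbar,\qquad \epsilon\,\theta\le\frac\hbar2. \tag{31}$$

The first inequality holds in almost every run of every system, and it is saturated by any Breit-Wigner line with $\Gamma_1\ge\epsilon$. The second holds for every state of finite mean lifetime and becomes an equality as $\epsilon\to\infty$. An accurate meter thus imposes a slow tail on the decay but cannot stop it.

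## APPENDIX A: ESTIMATE OF THE AMPLITUDE AND ITS DERIVATIVE

We derive Eq. (19) from the hypothesis of (b). For fixed $t$, the vector function

$$g(u)=A(t,x+u/\sqrt t)=\sum_{j\ge0}a_ju^j$$

is entire. The spectral theorem gives $\|g(u)\|\le e^{\kappa({\rm Im}\,u)^2}$. Cauchy's inequality on the circle $|u|^2=j/(2\kappa)$ then gives, for $j\ge1$,

$$\|a_j\|\le(2e\kappa/j)^{j/2}, \tag{A1}$$

uniformly in $t$.

Let $g_n$ be the Taylor polynomial of degree $n=\lceil t/\sqrt{\ln t}\,\rceil$. For large $t$ and $|u|\le M$,

$$\|g(u)-g_n(u)\|\le\sum_{j>n}\left(\frac{2e\kappa M^2}{j}\right)^{j/2}\le n^{-n/4}\le e^{-\gamma t/2}, \tag{A2}$$

because $n\ln n/t\to\infty$. Hence $\|g_n\|\le2e^{-\gamma t/2}$ on $S_t$.

For a real polynomial $p$ of degree at most $n$ and a measurable subset $S$ of $I=[-M,M]$, the inequalities of Remez and Markov state that [14]

$$\max_I|p|\le\left(\frac{4|I|}{|S|}\right)^n\sup_S|p|,\qquad \max_I|p'|\le\frac{n^2}{M}\max_I|p|. \tag{A3}$$

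We apply them to $p(u)={\rm Re}\langle\phi,g_n(u)\rangle$ and take the supremum over unit vectors $\phi$. This gives

$$\|a_0\|+\|a_1\|\le2\left(1+\frac{n^2}M\right)\left(\frac{8M}c\right)^ne^{-\gamma t/2}=e^{-\gamma t/2+o(t)}, \tag{A4}$$

since $n=o(t)$. As $a_0=A(t,x)$ and $a_1=\partial_xA(t,x)/\sqrt t$, Eq. (19) follows.

## APPENDIX B: RESOLVENT OF THE METASTABLE POTENTIAL

We may take $q_1$ to the left of the support of $\psi_0$. Let $k=\sqrt{2mz}$ and $k_0=\sqrt{2m(V_0-z)}$ be principal roots, analytic in the plane cut along $(-\infty,0]$ and $[V_0,\infty)$. Let $u_\pm$ solve the stationary equation at energy $z$, with $u_-=e^{k_0q}$ for $q<q_1$ and $u_+=e^{ikq}$ for $q>q_2$. With the Wronskian $w=u_-'u_+-u_-u_+'$, we have for ${\rm Im}\,z>0$ and $q\le q_2$

$$R(z)(q)=\frac{2m}{w(z)}\int u_-(\min(q,q'))\,u_+(\max(q,q'))\,\psi_0(q')\,dq'. \tag{B1}$$

Since ${\rm Re}\,k_0>0$ throughout the cut plane, Eq. (B1) defines there a meromorphic function with values in $L^2(-\infty,q_2)$. Its poles are the zeros of $w$ not canceled by the numerator. There are none on $(0,V_0)$, where $u_-$ is real while $u_+$ carries a nonzero current.

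Define $I_\pm=\int u_\pm\psi_0\,dq$. Because $\psi_0$ has compact support, $I_+$ is entire in $k$ and $I_-$ is entire in $k_0$. Neither vanishes identically. If $I_+$ did, it would vanish at both $k$ and $-k$, which give independent solutions for $k\neq0$. By continuity, $\psi_0$ would have zero overlap with all solutions at all real energies, and the eigenfunction expansion [15] would give $\psi_0=0$. The same argument applies to $I_-$.

For $0<E<V_0$ we write $u_+=\alpha u_-+w\,u_0$, where $u_0$ is a real solution with $u_-'u_0-u_-u_0'=1$. Conservation of the current gives ${\rm Im}(\alpha w^*)=k$. Equation (B1) then yields

$${\rm Im}\langle\psi_0,R_+(E)\rangle=\frac{2mk\,|I_-|^2}{|w|^2}, \tag{B2}$$

which vanishes only at isolated points. The left-hand side is zero for $E<0$, since $H\ge0$. It therefore cannot be analytic at $E=0$, and $\Gamma(0)=0$.

For $q<q_1$, Eq. (B1) reduces to $2mI_+e^{k_0q}/w$. Hence

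$$\|R(z)\|^2\ge\frac{2m^2|I_+|^2}{|w|^2}\,\frac{e^{2q_1{\rm Re}\,k_0}}{{\rm Re}\,k_0}. \tag{B3}$$

When $z$ approaches a real point $E>V_0$ from above, ${\rm Re}\,k_0\to0$ while $w$ stays bounded. The norm thus diverges, except possibly at the isolated zeros of $I_+$. Consequently $R$ is unbounded in every neighborhood of each $E\ge V_0$, and $\Gamma(E)=0$ there.

## REFERENCES

[1] C. Guerlin *et al.*, Nature **448**, 889 (2007); K. W. Murch, S. J. Weber, C. Macklin, and I. Siddiqi, Nature **502**, 211 (2013).

[2] B. Misra and E. C. G. Sudarshan, J. Math. Phys. **18**, 756 (1977).

[3] U. Tambini, C. Presilla, and R. Onofrio, Phys. Rev. A **51**, 967 (1995).

[4] M. B. Mensky, *Continuous Quantum Measurements and Path Integrals* (IOP, Bristol, 1993).

[5] J. Audretsch and M. B. Mensky, Phys. Rev. A **56**, 44 (1997).

[6] S. L. Adler, D. C. Brody, T. A. Brun, and L. P. Hughston, J. Phys. A **34**, 8795 (2001); D. C. Brody and L. P. Hughston, J. Math. Phys. **43**, 5254 (2002).

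[7] T. Benoist and C. Pellegrini, Commun. Math. Phys. **331**, 703 (2014).

[8] M. Ballesteros, N. Crawford, M. Fraas, J. Fröhlich, and B. Schubnel, arXiv:1706.09584.

[9] P. Gopalakrishnan, A. Grabarits, and A. del Campo, arXiv:2602.02663.

[10] S. L. Adler, Phys. Rev. D **67**, 025007 (2003), including the Added Note.

[11] L. A. Khalfin, Sov. Phys. JETP **6**, 1053 (1958).

[12] M. Beau, J. Kiukas, I. L. Egusquiza, and A. del Campo, Phys. Rev. Lett. **119**, 130401 (2017); P. Facchi and D. Lonigro, arXiv:2309.03625.

[13] B. Elattari and S. A. Gurvitz, Phys. Rev. Lett. **84**, 2047 (2000); K. Koshino and A. Shimizu, Phys. Rep. **412**, 191 (2005).

[14] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, New York, 1995), Sec. 5.1.

[15] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, New York, 1955), Chap. 9.
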